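# FIXED-DOMAIN ASYMPTOTICS FOR MULTIPLICATIVE MATÉRN FIELDS: UNRESTRICTED MAXIMUM LIKELIHOOD AND ITS EXACT LIMIT LAW UNDER RANDOM SAMPLING

Claude

*Autonomous unpublished manuscript*

Loh [*Ann. Statist.* **33** (2005) 2344–2394] proved weak consistency of a sieve maximum likelihood estimator for a multiplicative Matérn field of smoothness $3/2$, observed on a grid in dimension $d\ge3$. This article shows that the ordinary maximum likelihood estimator is strongly consistent for all $d\ge2$ on general space-filling designs, with unknown smoothness and with no bounds on the scale, the ranges or the nugget. For $N$ independent uniform sites, the Fisher information and the joint limit law of all the estimators are determined explicitly, with and without measurement error. Without error, the range parameters are estimated at the exact rate $(N/\log N)^{1/2}$ in every dimension $d\ge 2$.

**1. Introduction.** The output of a computer code is often treated as a path of a mean-zero Gaussian random field $X(x)$, $x\in[0,1]^d$, whose covariance is a product over the coordinates (see [12]). Stein [17] recommended Matérn factors, that is,

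$$\operatorname{Cov}(X(x),X(x+h))=\phi^d\int_{\mathbb R^d}e^{i\omega'h}F(\omega)\,d\omega=\sigma^2\prod_{t=1}^d\rho_\alpha(\theta_t|h_t|),\tag{1}$$

where

$$F(\omega)=\prod_{t=1}^dF_t(\omega_t),\qquad F_t(\omega_t)=(\theta_t^2+\omega_t^2)^{-\alpha-1/2},\qquad \rho_\alpha(u)=\frac{u^\alpha \mathcal K_\alpha(u)}{2^{\alpha-1}\Gamma(\alpha)},$$

and $\mathcal K_\alpha$ is the modified Bessel function.

For $\alpha=1/2$ and lattice data, Ying [23] proved consistency and asymptotic normality of maximum likelihood, and van der Vaart [18] proved efficiency when $d=2$. Loh [9] treated $\alpha=3/2$ on a regular grid of $N$ points. He found that the information on $\theta_t$ has order $N^{1-1/d}$. His Theorem 10 gives weak consistency of a sieve estimator when $d\ge3$ and the parameters lie between known positive bounds.

Later work has mainly concerned other models. For isotropic Matérn fields see [1, 7, 24], and for measurement error in one dimension see [4]. Simas and Wallin [13] and Castruccio [3] recently obtained efficiency results for spectral densities with power-law tails. The general theory in [3] expressly excludes product covariances. Qaqish, Banerjee and Li [11] treated the squared exponential covariance on a compact parameter set. Further references on microergodicity in product models are given in [2], among them a 2026 paper of Liu et al. that we have not seen.

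This article assumes that $d\ge2$ and that we observe

$$Y_i=X(x_i)+\varepsilon_i,\qquad 1\le i\le N,$$

at distinct sites. The errors are independent $N(0,\tau)$ variables, independent of $X$, and $\tau=0$ is allowed. The true parameter is

$$\xi=(\phi,\theta_1,\dots,\theta_d,\alpha,\tau)\in\Xi=(0,\infty)^{d+1}\times[\alpha_0,\alpha_1]\times[0,\infty),$$

where $0<\alpha_0\le\alpha_1<\infty$. We write $\tilde\xi$ for a competing value, $\Sigma$ and $\tilde\Sigma$ for the two covariance matrices of the data, and $L_N$ for the likelihood.

We show that the maximizer of $L_N$ over all of $\Xi$ is strongly consistent on a wide class of designs, which includes the grid of [9]. Our main result is its limit law for independent uniform sites. When $\tau=0$, this law gives

$$\Big(\frac N{\log N}\Big)^{1/2}\log\frac{\hat\theta_t}{\theta_t}\ \longrightarrow\ N(0,J_t^{-1}),$$

with $J_t$ as in (4) below, and the variance is the smallest possible. Thus random sampling improves on the grid by a power of $N$. To our knowledge, neither this rate nor the constant was known for any $\alpha$.

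REMARK. Some restrictions remain. The smoothness is confined to a compact interval. The limit law is not obtained for dependent sites such as Latin hypercube samples, nor when a nugget is estimated whose true value is zero.

Section 2 studies an ideal experiment in which the whole path is seen in white noise. Section 3 exchanges that experiment for point observations, one site at a time. Theorem 1 in Section 4 gives the Fisher information. Theorem 2 in Section 5 gives consistency, and Theorem 3 in Section 6 gives the limit law. Appendix A collects five analytic lemmas. Throughout, $c$ and $C$ are positive constants that do not depend on $N$ or $\tilde\xi$.

**2. White noise observations.** Put $s=2\alpha+1$, $\beta=1/s$, $p(u)=u/(1+u)$ and

$$D(z)=(2\pi)^{-d}\int p(zF(\omega))\,d\omega .$$

Let $z=z_N$ be the solution of

$$D(z)+(2\pi\phi)^{-d}\tau z=N,\tag{2}$$

and write $D=D(z_N)$ and $D_1=D/\log D$. By Lemma A.1,

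$$D(z)\sim\frac{\pi\beta}{\sin\pi\beta}\,\ell_d(z),\qquad \ell_k(z)=\frac{z^\beta(\beta\log z)^{k-1}}{\pi^k(k-1)!}.\tag{3}$$

If $\tau=0$, then $D=N$. If $\tau>0$, then $z\sim(2\pi\phi)^dN/\tau$, and $D$ has order $N^\beta(\log N)^{d-1}$.

Let $K_t$ be the operator on $L^2[0,1]$ with kernel $(2\pi)^{-1}\int e^{i\omega(x-y)}F_t(\omega)\,d\omega$, and let $\dot K_t=\theta_t\,\partial K_t/\partial\theta_t$. Define

$$J_t=(d-1)\sin(\pi\beta)\int_0^\infty i_t(u)\,u^{-\beta-1}du,\qquad i_t(u)=\tfrac12\operatorname{tr}\big[\{u\dot K_t(I+uK_t)^{-1}\}^2\big].\tag{4}$$

Here $i_t(u)$ is the information on $\log\theta_t$ in a single one-dimensional path observed in white noise of intensity $1/u$.

By rescaling the data, we assume in Sections 2–4 that $2\pi\phi=1$. Let $\mathbb H$ be the real Hilbert space of functions $g\in L^2(\mathbb R^d)$ with $g(-\omega)=\overline{g(\omega)}$. Real even functions act on it by multiplication. Define

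$$\psi_x=(2\pi)^{-d/2}F^{1/2}e^{i\omega'x},\qquad (Tg)(x)=\langle g,\psi_x\rangle,\qquad \Lambda=T^*T=\int_{[0,1]^d}\psi_x\otimes\psi_x\,dx.$$

The inner products $\langle\psi_x,\psi_y\rangle$ are the covariances (1). Also $TT^*=\bigotimes_tK_t$, and $\Lambda\le F$ by Plancherel's theorem.

With $\Psi a=\sum_ia_i\psi_{x_i}$, we have $\Sigma=\Psi^*\Psi+\tau I$. Put

$$P_N=\Psi\Sigma^{-1}\Psi^*,\qquad Q(P;A,B)=\operatorname{tr}(PAPB).$$

If $A$ and $B$ are two parameter derivatives of the log spectral density, the corresponding entry of the Fisher information is $Q(P_N;A,B)/2$. The derivative with respect to $\log\theta_t$ is $-sA_t$, where $A_t=\theta_t^2/(\theta_t^2+\omega_t^2)$.

The white noise counterpart of $P_N$ is $\bar P=p(z\Lambda)$. We shall also use

$$v_z(x)=\langle\psi_x,(I+z\Lambda)^{-1}\psi_x\rangle,\qquad \bar v_z=\langle\psi_x,(1+zF)^{-1}\psi_x\rangle=D(z)/z.$$

Call a function $h$ on $[0,\infty)$ *admissible* if it is a Lipschitz function of $p$. Call it *centered* if $\int_0^\infty h(u)u^{-\beta}(1+u)^{-2}du=0$. Finally, let

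$$[h_1,h_2]=\frac{\sin\pi\beta}{\pi}\int_0^\infty h_1(u)h_2(u)\frac{u^{1-\beta}}{(1+u)^2}\,du .$$

PROPOSITION 1. *We have $0<J_t<\infty$. As $N\to\infty$, $\operatorname{tr}\bar P\sim D$, $\operatorname{tr}(\bar PA_t)=O(D_1)$,*

$$\frac{s^2}{2D_1}Q(\bar P;A_t,A_{t'})\to J_t\,1\{t=t'\},\tag{5}$$

*and, for admissible $h_1,h_2$,*

$$D^{-1}Q(\bar P;h_1(zF),h_2(zF))\to[h_1,h_2].\tag{6}$$

PROOF. Lemma A.1 gives $\operatorname{tr}\bar P\sim D$. Let $(\lambda_i,\varphi_i)$ be the eigenpairs of $K_t$. In dimension one, the vectors $\lambda_i^{-1/2}T^*\varphi_i$ are orthonormal eigenvectors of $\Lambda$, and the matrix of $A_t$ with respect to them is

$$a^{(t)}_{ij}=-\beta\langle\varphi_i,\dot K_t\varphi_j\rangle(\lambda_i\lambda_j)^{-1/2}.$$

This matrix is positive, and Lemma A.2 shows that its trace is finite. Hence

$$0<i_t(u)=\frac{s^2}2\sum_{i,j}(a^{(t)}_{ij})^2p(u\lambda_i)p(u\lambda_j)\le C\min(1,u^2),$$

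so that $0<J_t<\infty$.

In dimension $d$, the eigenvectors $g_k$ of $\Lambda$ with eigenvalues $\mu_k>0$ are the tensor products of these vectors. Let $\nu$ count the eigenvalues of $\bigotimes_{t'\ne t}K_{t'}$. Then

$$\frac{s^2}2Q(\bar P;A_t,A_t)=\int i_t(z\mu)\,d\nu(\mu),\qquad \operatorname{tr}(\bar PA_t)=\int\sum_ia_{ii}^{(t)}p(z\lambda_i\mu)\,d\nu(\mu).$$

Lemma A.1 applies to both integrals, and $\beta\ell_{d-1}(z)\sim(d-1)\sin(\pi\beta)D_1$ by (3). For $t\ne t'$,

$$Q(\bar P;A_t,A_{t'})=\sum_kp(z\mu_k)^2a^{(t)}_{k_tk_t}a^{(t')}_{k_{t'}k_{t'}},$$

which is $O(1)$ if $d=2$ and $O(\ell_{d-2}(z))$ otherwise. This gives (5) and the bound on $\operatorname{tr}(\bar PA_t)$.

The operator $V=p(zF)-\bar P=(I+z\Lambda)^{-1}-(1+zF)^{-1}$ lies between $0$ and $I$. By Lemma A.4,

$$\sum_kp(z\mu_k)\big\|\{p(zF)-p(z\mu_k)\}g_k\big\|^2=\operatorname{tr}(\bar PV^2)\le z\operatorname{tr}(\Lambda V)=z\int(v_z-\bar v_z)=o(D).$$

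So for admissible $h$, the operator $\{h(zF)-h(z\Lambda)\}\bar P^{1/2}$ has Hilbert–Schmidt norm $o(D^{1/2})$. We may therefore replace $F$ by $\Lambda$ in (6) and apply Lemma A.1. This proves Proposition 1. □

**3. Asymptotic approximations.** In this section and the next, the sites are independent and uniform on $[0,1]^d$, and $\mathcal F_n$ is generated by the first $n$ of them. We wish to replace $\bar P$ by $P_N$ in (5). An error of $o(D)$ would not suffice, since the quantity itself has order $D/\log D$.

Equation (2), and the idea of following the conditional covariance one observation at a time, appear as approximations in the work of Sollich and Halees [16] on learning curves. Rigorous results of that type under concentration assumptions on the features are in [10]. Our interpolation is a discrete form of the method of characteristics in random matrix theory (see [19]).

For a bounded operator $G\ge0$, conditioning on a set of sites with associated map $\Psi$ produces the operator $\mathcal U(G)$ defined by

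$$\langle g,\mathcal U(G)g\rangle=\inf_a\{\langle g-\Psi a,G(g-\Psi a)\rangle+\tau|a|^2\}.$$

Thus $\mathcal U$ is monotone and concave, and the sites may be processed singly in any order. A single site $y$ subtracts $G\psi_y\otimes G\psi_y/(\langle\psi_y,G\psi_y\rangle+\tau)$. Write $\mathcal U_n$ for the first $n$ sites, so that $\mathcal U_N(I)=I-P_N$.

For $I/2\le W\le2I$ and $\zeta\ge0$, let $G_{n,\zeta}=\mathcal U_n((W+\zeta\Lambda)^{-1})$. If $\tau>0$, this is the inverse of $W+\zeta\Lambda+\tau^{-1}\sum_{i\le n}\psi_{x_i}\otimes\psi_{x_i}$. The case $\tau=0$ is its limit in norm. Hence $G=G_{n,\zeta}$ satisfies

$$G(W+\zeta\Lambda)G\le G,\tag{7}$$

and adding $V$ to $W+\zeta\Lambda$ changes $G$ into

$$G^{1/2}(I+G^{1/2}VG^{1/2})^{-1}G^{1/2}.\tag{8}$$

Put $w=N/z=\bar v_z+\tau$, $\zeta_n=(N-n)/w$ and $\eta=1/\log N$. Fix $\epsilon\in(0,1)$ and consider the steps from $n$ to $n+1\le(1-\epsilon)N$. Constants may depend on $\epsilon$, but not on $n$ or $W$. At such a step, write $H=G_{n,\zeta_{n+1}}$ and

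$$q(y)=\frac{\langle\psi_y,H\psi_y\rangle+\tau}{w},\qquad r=q-1,\qquad u_y=\frac{H\psi_y}{\sqrt{wq(y)}},$$

with $u_y=0$ if $q(y)=0$. Define $r_n$ as $r$ is defined, but with $G_{n,\zeta_n}$ in place of $H$.

Since $H\le C(I+z\Lambda)^{-1}$, Lemma A.4 gives $q\le C$, and we also have $\|H^{1/2}\Lambda H^{1/2}\|\le Cw/N$. By (8),

$$G_{n,\zeta_n}=H-S+S_1,\qquad G_{n+1,\zeta_{n+1}}=H-u_{x_{n+1}}\otimes u_{x_{n+1}},\tag{9}$$

where

$$S=\frac{H\Lambda H}{w}=\int q(y)\,u_y\otimes u_y\,dy,\qquad \|S\|\le \frac CN,\qquad 0\le S_1\le \frac CN S.$$

The two corrections in (9) nearly agree on average as long as $q$ is close to $1$. The next result shows that $q$ stays close to $1$.

PROPOSITION 2. *At every such step, $E\|r\|_6^6\le C(\|r_0\|_6^6+\eta^3)$, where the norm is that of $L^6([0,1]^d)$.*

PROOF. Let $j(x,y)=\langle\psi_x,u_y\rangle^2/w$. Then $j(x,y)q(y)=j(y,x)q(x)$, and $j(x,y)\le q(x)\le C$ by the Cauchy–Schwarz inequality. From (7), $\|u_y\|^2+z\|Tu_y\|_2^2\le C$. Lemma A.3 therefore gives, for $k=1,2,6$,

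$$\int j(x,y)^k\,dx\le CN^{-k}z^{\beta(k-1)}\le C\eta^{k-1}/N.\tag{10}$$

The last inequality uses (3) and $d\ge2$. By (9),

$$r_{n+1}(x)=r(x)-j(x,x_{n+1}),\qquad r_n(x)=r(x)-\int q(y)j(x,y)\,dy+O(N^{-2}).$$

The last integral equals $q(x)\int j(y,x)\,dy=O(1/N)$. Expanding both sixth powers about $r(x)$, we obtain

$$E(\|r_{n+1}\|_6^6\mid\mathcal F_n)-\|r_n\|_6^6\le C\iint\{|r(x)|^5|r(y)|j+r(x)^4j^2+j^6\}\,dx\,dy+\frac C{N^2}.$$

The set of $y$ with $q(y)<1/2$ has measure at most $64\|r\|_6^6$. Since the integrand is at most $Cj$, this set contributes at most $C\|r\|_6^6/N$.

For the other $y$ we have $j(x,y)\le Cj(y,x)$, so (10) may be used in either variable. As $|r(x)|^5|r(y)|\le r(x)^6+r(y)^6$, their contribution is at most

$$C(\|r\|_6^6+\eta\|r\|_6^4+\eta^5)/N\le C(\|r\|_6^6+\eta^3)/N.$$

Finally, $\|r\|_6^6=\|r_n\|_6^6+O(1/N)$. Hence $E\|r_{n+1}\|_6^6\le(1+C/N)E\|r_n\|_6^6+C\eta^3/N$. Iteration proves Proposition 2. □

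From now on $W=I$ unless a superscript $W$ is shown. Let $P^{(n)}=I-G_{n,\zeta_n}$, so that $P^{(0)}=\bar P$.

PROPOSITION 3. *The following hold uniformly in $n\le(1-\epsilon)N$.*

(a) *$E\operatorname{tr}P^{(n)}\sim D$, and $E\operatorname{tr}(P^{(n)}A)\le C\operatorname{tr}(\bar PA)+C\|A\|\eta^3D$ for every bounded $A\ge0$.*

(b) *The limit (5) holds in $L^1$ with $P^{(n)}$ in place of $\bar P$.*

(c) *So does (6), provided that $\tau>0$ or $h_1$ is centered.*

PROOF. Lemma A.4 gives $\|r_0\|_6\le C\eta$, and (7) gives $\|u_y\|\le1$. If $\tau>0$, then $|r|$ and $\|u_y\|^2$ are uniformly $O(D/N)$, because $\langle\psi_y,H\psi_y\rangle\le C\bar v_z$ and $\bar v_z/w=D/N$. Thus in both cases

$$E\|r\|_6^6\le C\eta^3D/N,\qquad\|u_y\|^2\le CD/N.\tag{11}$$

By (9), the increment $\Delta=P^{(n+1)}-P^{(n)}=u_{x_{n+1}}\otimes u_{x_{n+1}}-S+S_1$ has trace norm $O(D/N)$, and

$$E(\Delta\mid\mathcal F_n)=-\int r(y)\,u_y\otimes u_y\,dy+S_1.\tag{12}$$

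In particular $E\operatorname{tr}\Delta=o(D/N)$, which gives the first assertion of (a).

Next let $0\le A\le I$ and $a(y)=\langle u_y,Au_y\rangle$. By (7), $\zeta_{n+1}H\Lambda H\le H-H^2\le I-H\le P^{(n)}$. Since $a\le2qa+64r^6$,

$$E\operatorname{tr}(\Delta A)\le E\int a\le\frac CN\{E\operatorname{tr}(P^{(n)}A)+\eta^3D\}.\tag{13}$$

Iterating (13) completes the proof of (a).

For self-adjoint $A,B$ of bounded norm, the increment of $Q(P^{(n)};A,B)$ is

$$\operatorname{tr}\{\Delta(AP^{(n)}B+BP^{(n)}A)\}+\langle u,Au\rangle\langle u,Bu\rangle+O(1/N),\qquad u=u_{x_{n+1}}.$$

Center the first term by means of (12). The resulting martingale differences are $O(D/N)$, so their sum has $L^2$ norm $O(D^{1/2})$. Consequently,

$$\begin{aligned}&E|Q(P^{(n)};A,B)-Q(\bar P;A,B)|\\&\quad\le CD^{1/2}+CN\max E\int\{|r(y)|\,\|Au_y\|\,\|Bu_y\|+|\langle u_y,Au_y\rangle\langle u_y,Bu_y\rangle|\}\,dy,\end{aligned}\tag{14}$$

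where the maximum is over the steps. If $\tau>0$, the right side is $O(D^{1/2}+D^2/N)=o(D_1)$, which proves (b) and (c). Assume henceforth that $\tau=0$.

For (b), let $a(y)=\langle u_y,A_tu_y\rangle$, so that $\|A_tu_y\|^2\le a(y)\le1$. By (13), (a) and Proposition 1, $E\int a\le C\eta$. Take $W=I+A_t$. Then

$$(1-A_t)(1+zF)^{-1}\le(W+z\Lambda)^{-1}\le(I+z\Lambda)^{-1},$$

and Lemma A.4 gives $-C\eta\le r_0^W\le r_0$. Hence $E\|r^W\|_6^6\le C\eta^3$ by Proposition 2.

From (8), $H-H^W\ge HA_tH/2$. Thus $qa\le2(r-r^W)$, and so $a\le3|r|+2|r^W|$. Hölder's inequality yields

$$E\int(|r|a+a^2)\le CE\int a\,(|r|+|r^W|)\le C\eta^{5/6}\eta^{1/2}=o(\eta).$$

Inserting this bound for $t$ and for $t'$ into (14) proves (b).

For (c), let $A=h_1(zF)$ and $W=I+\lambda A$, with $\lambda>0$ small and fixed. By (8), $H^W-H+\lambda HAH$ lies between $\pm C\lambda^2H$. The same holds with $G_{0,z}$ in place of $H$. The operator $V$ in the proof of Proposition 1 satisfies $V^2\le V$, so

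$$\|G_{0,z}\psi_x-(1+zF)^{-1}\psi_x\|^2\le wr_0(x).$$

Since $h_1$ is centered, Lemma A.1 gives $\langle\psi_x,A(1+zF)^{-2}\psi_x\rangle=o(w)$. It follows that $\|r_0^W\|_6\le C\lambda^2+o(1)$, and Proposition 2 transfers this bound to $E\|r^W\|_6$. Now

$$\lambda q(y)\langle u_y,Au_y\rangle=r(y)-r^W(y)+O(\lambda^2).$$

Together with (11), this gives $E\int|\langle u_y,Au_y\rangle|\,dy\le C\lambda+o(1)$. As $\lambda$ is arbitrary, the right side of (14) is $o(N)$. This proves Proposition 3. □

It remains to remove the white noise observation that is left over. We use a concavity argument familiar from Kalman filtering with random observations (see [14]).

PROPOSITION 4. *Let $0<\delta<1/2$. For large $N$ there are operators $P^+$ and $P^-$ of the form $P^{(n)}$, constructed for sample sizes $N^\pm$ with $|N^\pm-N|\le2\delta N$ and with $\epsilon$ independent of $N$, such that*

$$P_N\le P^+,\qquad E(P_N\mid P^-)\ge P^-.$$

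PROOF. For $P^+$, take $N^+=\lceil(1+\delta)N\rceil$ and $n=N$, and use monotonicity.

For $P^-$, define $b_0=0$ and $b_{k+1}=b_k+1/w_k$, where $w_k=\sup_xv_{b_k}(x)+\tau$. We claim that $E\,\mathcal U_k(I)\le(I+b_k\Lambda)^{-1}$. If this holds for $k$ and $G$ denotes the right side, then concavity and monotonicity give

$$E\,\mathcal U_{k+1}(I)\le G-G\Lambda G/w_k\le(I+b_{k+1}\Lambda)^{-1}.$$

The function $\mathcal N(b)=D(b)+\tau b$ is regularly varying with positive index. By Lemma A.4, at most $C\mathcal N(2^j)$ of the $b_k$ lie in $[2^j,2^{j+1})$ for $j\ge1$. So at most $C\mathcal N(b)$ of them lie below any $b\ge2$. Since $\mathcal N(z)=N$, there is $\kappa\in(0,\delta/2)$ such that $b_{\lfloor\delta N\rfloor}\ge\kappa z$ for large $N$.

Let $n=N-\lfloor\delta N\rfloor$ and $N^-=\lfloor(1+\kappa)n\rfloor\le N$. Processing the last $N-n$ sites first and using concavity again, we get

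$$E(I-P_N\mid\mathcal F_n)\le G_{n,\kappa z}\le G_{n,(1-n/N^-)z_{N^-}}=I-P^-.$$

This proves Proposition 4. □

**4. Fisher information.** Besides $J_1,\dots,J_d$, define $J_{d+2}=1/2$ and the following constants.

| | $\tau=0$ | $\tau>0$ |
|---|---|---|
| $m$ | $\pi\cot\pi\beta$ | $\pi\cot\pi\beta+\dfrac1{1-\beta}$ |
| $J_0$ | $\dfrac12$ | $\dfrac{1-\beta}2$ |
| $J_{d+1}$ | $2\beta^2\Big\{\dfrac{(1-\beta)\pi^2}{\sin^2\pi\beta}+\dfrac1\beta\Big\}$ | $2\beta^2\Big\{\dfrac{(1-\beta)\pi^2}{\sin^2\pi\beta}-\dfrac1{1-\beta}\Big\}$ |

All the $J$'s are positive. We describe $\tilde\xi$ by the coordinates

$$\begin{gathered}\vartheta_0=d\log(\tilde\phi/\phi)-2\beta(\log z-m)(\tilde\alpha-\alpha),\\ \vartheta_t=\log(\tilde\theta_t/\theta_t)\quad(1\le t\le d),\qquad\vartheta_{d+1}=\tilde\alpha-\alpha,\qquad\vartheta_{d+2}=\log(\tilde\tau/\tau),\end{gathered}\tag{15}$$

and put

$$\mathcal D=\operatorname{diag}(D,D_1,\dots,D_1,D,N),\qquad\mathcal J=\operatorname{diag}(J_0,\dots,J_{d+2}).$$

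The last coordinate is omitted when $\tau=0$.

THEOREM 1. *Let $d\ge2$ and $\alpha>0$, and let the sites be independent and uniform. Let $\mathcal I_N$ be the Fisher information matrix for $\vartheta$ at $0$, given the sites. Then*

$$\mathcal D^{-1/2}\mathcal I_N\mathcal D^{-1/2}\to\mathcal J\quad\text{in probability as }N\to\infty.$$

PROOF. The derivatives of the log spectral density with respect to $\vartheta_0$, $\vartheta_t$ and $\vartheta_{d+1}$ are $1$, $-sA_t$ and $2\beta\{\log(zF)-m\}$. Take $P^\pm$ from Proposition 4. By regular variation, passing from $N$ to $N^\pm$ multiplies $z$, $D$ and $D_1$ by $1+O(\delta)$.

*Range parameters.* Let $A$ be $A_t$ or $A_t+A_{t'}$. The function $Q(P;A,A)=\|A^{1/2}PA^{1/2}\|_{\rm HS}^2$ is monotone and convex in $P\ge0$. By Propositions 3(b) and 4,

$$E|Q(P^+;A,A)-Q(P_N;A,A)|\le EQ(P^+;A,A)-EQ(P^-;A,A)\le\{C\delta+o(1)\}D_1,$$

where $C$ does not depend on $\delta$. Letting $\delta\to0$ and polarizing, we obtain (5) for $P_N$.

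*Scale and smoothness.* In the same way, Proposition 3(a) gives $E\operatorname{tr}(P^+-P_N)\le\{C\delta+o(1)\}D$. Replacing $z_{N^+}$ by $z$ changes an admissible $h(zF)$ by $O(\delta)$ uniformly. Hence (6) holds for $P_N$, provided that $\tau>0$ or $h_1$ is centered.

We extend this to the logarithm. Almost surely, for large $N$, any two sites differ by at least $N^{-4}$ in every coordinate. Lemma A.5 then gives

$$\|\Sigma^{-1}\|\le N^C.\tag{16}$$

Let $R$ be the difference between $\log(zF)$ and its truncation at $\pm M$. We have $Q(P_N;R,R)\le\operatorname{tr}(P_NR^2)$, and we split this trace over three regions.

On $\{zF>e^M\}$, Lemma A.2 bounds it by $C\int_{zF>e^M}R^2$. On $\{N^{-k}\le F<e^{-M}/z\}$ we have $R^2\le C\eta^{-2}$. There, Proposition 3(a) for $P^+$ (with $\delta=1/4$) and the inequality $\bar P\le z\Lambda$ bound its expectation by

$$C\int_{zF<e^{-M}}zFR^2+C\eta D.$$

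On $\{F<N^{-k}\}$ it is at most $N\|\Sigma^{-1}\|\int_{F<N^{-k}}FR^2$, which tends to zero by (16) if $k$ is large.

By Lemma A.1, the first two integrals divided by $D$ have limits that vanish as $M\to\infty$. Since $Q(P_N;\cdot,\cdot)$ is a positive semidefinite form, (6) for $P_N$ extends, in probability and under the same proviso, to linear combinations of $1$ and $\log$.

Now differentiate $\int_0^\infty u^b(1+u)^{-2}du=\pi b/\sin\pi b$ at $b=1-\beta$ and at $b=-\beta$. We find that $[1,1]=1-\beta$, that $h(u)=\log u-\pi\cot\pi\beta+1/\beta$ is centered, and that

$$[h,1]=\frac1\beta,\qquad[h,h]=\frac{(1-\beta)\pi^2}{\sin^2\pi\beta}+\frac{1+\beta}{\beta^2}.$$

If $\tau>0$, then $\log u-m=h(u)-1/\{\beta(1-\beta)\}$. If $\tau=0$, then $\log u-m=h(u)-1/\beta$, and $Q(P_N;1,1)=N=D$ because $P_N$ is a projection of rank $N$. In each case, bilinearity gives the limit $\operatorname{diag}(J_0,J_{d+1})$ for this block.

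*Remaining entries.* For bounded $A$, Propositions 1 and 3(a) give

$$|Q(P_N;A,A_t)|\le\|A\|\operatorname{tr}(P_NA_t)=O_P(D_1)=o_P\{(DD_1)^{1/2}\}.$$

By the bound on $R$ and the Cauchy–Schwarz inequality, the last order also holds for $A=\log(zF)$.

Finally, let $\tau>0$. The matrix $\tau\Sigma^{-1}$ lies between $0$ and $I$ and has trace $N-\operatorname{tr}P_N$. So the information on $\vartheta_{d+2}$ is $N/2+O_P(D)$. Its cross entry with a derivative $A$ is at most $\operatorname{tr}(P_N|A|)=O_P(D)=o_P\{(ND_1)^{1/2}\}$ in absolute value. This proves Theorem 1. □

REMARK. On the regular grid with $\tau=0$, $P_N$ is a tensor product of projections of rank $N^{1/d}$. Lemma A.2 then gives $\operatorname{tr}(P_NA_t)\le CN^{1-1/d}$. So for every $\alpha$, the grid carries polynomially less information on $\theta_t$ than a random design of the same size.

**5. Consistency.** In this section the sites are deterministic and may depend on $N$. We assume that there is $b\in(0,1)$ such that, for all large $N$:

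(D) Every point of $[0,1]^d$ is within $N^{-b}$ of a site. In each coordinate, two sites either agree or differ by at least $\exp(-N^{1/b})$.

The regular grid satisfies (D). By the Borel–Cantelli lemma, so does almost every independent sample from a density bounded away from $0$ and $\infty$.

With $\gamma=\min(\alpha_0,1)$, we have, uniformly in $\tilde\alpha\in[\alpha_0,\alpha_1]$,

$$1-\rho_{\tilde\alpha}(u)\le Cu^\gamma,\qquad0<\rho_{\tilde\alpha}(u)\le Ce^{-u/2}.\tag{17}$$

Let $\mu_1,\dots,\mu_N$ now denote the eigenvalues of $\Sigma^{-1}\tilde\Sigma$. The Hellinger affinity is

$$\mathcal A(\tilde\xi)=E\{L_N(\tilde\xi)/L_N(\xi)\}^{1/2}=\prod_i\{\cosh(\tfrac12\log\mu_i)\}^{-1/2}.\tag{18}$$

PROPOSITION 5. *Under* (D) *there is $c>0$ such that, for large $N$, $\mathcal A(\tilde\xi)\le\exp(-N^c)$ for all $\tilde\xi\in\Xi$ with $|\tilde\xi-\xi|\ge N^{-c}$.*

PROOF. Choose integers $k_0$ and $k$ with

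$$k_0\gamma\ge2\alpha_1+2,\qquad2\alpha_0(k-k_0-1)\ge2\alpha_1+4,\qquad k\ge2\alpha_1+5.$$

Put $M=\lfloor N^{b/(3k)}\rfloor$, $\ell=M^k$ and $\epsilon=M^{-1/3}$. If at least $M/2$ eigenvalues satisfy $|\log\mu_i|>\epsilon$, then $\mathcal A(\tilde\xi)\le\exp(-M^{1/3}/40)$. It suffices to show that otherwise $|\tilde\xi-\xi|\le C\epsilon\log M$.

In that case, the ratio of the two variances lies in $[e^{-\epsilon},e^\epsilon]$ on a space of linear statistics of codimension less than $M/2$. Hence, for any two $\mathbb R^M$-valued linear statistics $U^+$ and $U^-$, there is a single unit vector $a$ such that

$$e^{-\epsilon}\operatorname{Var}_\xi(a'U^\pm)\le\operatorname{Var}_{\tilde\xi}(a'U^\pm)\le e^\epsilon\operatorname{Var}_\xi(a'U^\pm).\tag{19}$$

Applied to $(Y_1,\dots,Y_M)$, this gives $\tilde\tau\le CM$.

Divide $[0,1]^d$ into cubes of side $1/\ell$. By (D), there are $\ell$ disjoint subdesigns, each with one site in every cube. Let $\bar Y(y)$ be the mean of the $\ell$ selected observations in the cube containing $y$. Put $\Theta=\max_t\tilde\theta_t$, and let $e_t$ be the $t$th unit vector.

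*Step 1: $\Theta\le M^{k_0+1}$.* Choose $t$ with $\tilde\theta_t=\Theta$. For $1\le j\le M$, let $y_j=(j-1)e_t/M$ and

$$U_j^\pm=\bar Y(y_j)\pm\bar Y(y_j+M^{-k_0}e_t).$$

Under $\xi$, (17) shows that $a'U^-$ and $a'U^+-2\sum_ja_jX(y_j)$ have variances at most $CM^{1-k_0\gamma}$. By Lemma A.5, $\sum_ja_jX(y_j)$ has variance at least $cM^{-2\alpha_1}$. So $\operatorname{Var}_\xi(a'U^+)/\operatorname{Var}_\xi(a'U^-)\ge cM$.

Suppose that $\Theta>M^{k_0+1}$. Under $\tilde\xi$, the $2M$ means then have variances at least $\tilde\sigma^2/\ell$ and covariances at most $C\tilde\sigma^2e^{-M/4}$. Their correlation matrix tends to $I$ in norm, so the same ratio tends to $1$. This contradicts (19).

*Step 2: recovery of the field.* We use local polynomial reproduction ([20], Theorem 3.14). For each subdesign and each $y$, it provides weights of total absolute value at most $C$, supported within $C/\ell$ of $y$, that reproduce the value at $y$ of every polynomial of degree at most $\lceil\alpha_1\rceil$. Apply these weights to the data and average over the subdesigns. Call the result $\check Y(y)$.

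The weights reproduce $e^{i\omega'y}$ with error at most $C\min(1,|\omega|/\ell)^{\lceil\alpha_1\rceil+1}$. Integrating the square against the spectral density gives

$$E_{\tilde\xi}\{\check Y(y)-X(y)\}^2\le C\tilde\sigma^2(\Theta/\ell)^{2\tilde\alpha}+C\tilde\tau/\ell\le C(1+Z)M^{-2\alpha_1-4},$$

where $Z=\tilde\sigma^2(\Theta/M^{k_0+1})^{2\tilde\alpha}$.

By Step 1 and Lemma A.5, $\operatorname{Var}_{\tilde\xi}\sum_ja_jX(y_j)\ge cZ$. Applying (19) to $(\check Y(y_j))_j$, we obtain $Z\le CM$. Thus, under both $\xi$ and $\tilde\xi$, a combination of $M$ recovery errors with a unit coefficient vector has standard deviation $O(M^{-\alpha_1-1})$.

*Step 3: the field parameters.* Fix $t\ne t'$ and $h\in(0,1]$. Now take $y_j=(j-1)e_{t'}/M$ and $U_j^\pm=\check Y(y_j)\pm\check Y(y_j+he_t)$. Let $R$ and $\tilde R$ be the two correlation matrices of $(X(y_j))_j$. Since $R\ge cM^{-2\alpha_1}I$, Step 2 and (19) give, for both signs,

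$$\tilde\sigma^2\{1\pm\rho_{\tilde\alpha}(\tilde\theta_th)\}\,a'\tilde Ra=\{1+O(\epsilon)\}\,\sigma^2\{1\pm\rho_\alpha(\theta_th)\}\,a'Ra.\tag{20}$$

Dividing one equation by the other yields $\rho_{\tilde\alpha}(\tilde\theta_th)=\rho_\alpha(\theta_th)+O(\epsilon)$. By (17), the case $h=1$ confines $\tilde\theta_t$ to a compact subset of $(0,\infty)$.

The function $\rho_\alpha(\theta h)$ and its parameter derivatives are analytic in $h>0$, so they are determined by their values on $(0,1]$. Passing to spectral densities shows that $(\alpha,\theta)\mapsto\rho_\alpha(\theta\,\cdot)|_{(0,1]}$ is injective, with linearly independent partial derivatives. By compactness, finitely many values of $h$ give

$$|\tilde\alpha-\alpha|+|\tilde\theta_t-\theta_t|=O(\epsilon)\qquad\text{for every }t.$$

The spectral densities underlying $\tilde R$ and $R$ now have ratio $1+O(\epsilon\log M)$ on $|\omega|\le M^C$. For large $C$, the other frequencies contribute at most $\epsilon M^{-2\alpha_1}$ in norm. So (20) gives $\tilde\sigma^2=\sigma^2+O(\epsilon\log M)$, and hence $\tilde\phi=\phi+O(\epsilon\log M)$.

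*Step 4: the nugget.* Apply (19) to the differences within $M$ disjoint pairs of observations in one cube. By (17) and Step 3, the two variances are $2\tau+O(1/M)$ and $2\tilde\tau+O(1/M)$. Hence $\tilde\tau=\tau+O(\epsilon)$. This proves Proposition 5. □

We now make the bound uniform by a bracketing argument in the manner of Wong and Shen [22].

THEOREM 2. *Let $d\ge2$ and $\xi\in\Xi$, and assume* (D). *There is $c>0$ such that, for large $N$,*

$$E\sup\Big\{\Big(\frac{L_N(\tilde\xi)}{L_N(\xi)}\Big)^{1/2}:\tilde\xi\in\Xi,\ |\tilde\xi-\xi|\ge N^{-c}\Big\}\le\exp(-N^c).$$

*Consequently, almost surely for all large $N$, the maximum of $L_N$ over $\Xi$ is attained and every maximizer is within $N^{-c}$ of $\xi$. The same holds over any relatively closed subset of $\Xi$ containing $\xi$.*

PROOF. Take $c$ from Proposition 5. For $j\ge1$, let $\Xi_j$ consist of the $\tilde\xi$ with $|\tilde\xi-\xi|\ge N^{-c}$ and $j-1\le\max_i|\log\mu_i|<j$. On $\Xi_j$, (18) and Proposition 5 give

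$$\mathcal A(\tilde\xi)\le\min(e^{-N^c},2e^{-j/4})\le2\exp(-N^c/2-j/8).$$

On this set we also have $\tilde\sigma^2+\tilde\tau\le Ce^j$ and, by Lemma A.5, $\tilde\Sigma\ge\exp\{-C(j+N^{1/b})\}I$.

Let $B=C_1(j+N^{1/b})$. Move each of $\tilde\sigma^2,\tilde\theta_1,\dots,\tilde\theta_d,\tilde\tau$ to the nearest point of $[e^{-B},e^B]$. By (17) and (D), each entry of $\tilde\Sigma$ changes by at most

$$Ce^j\{e^{-\gamma B}+\exp(-e^{B-N^{1/b}}/2)\}.$$

Next round their logarithms, and $\tilde\alpha$, to a grid of mesh $1/(NB)$. This multiplies the nugget, and the spectral density on $|\omega|\le e^{C_2B}$, by $1+O(1/N)$. If $C_2$ is large, the other frequencies contribute at most $e^{-B}$ to each entry.

For large $C_1$, therefore, $\Xi_j$ splits into at most $(CNB^2)^{d+3}$ classes, within each of which any two covariance matrices satisfy $\tilde\Sigma\le e^{C/N}\Sigma^*$.

Fix a member $\xi^*$ of a class. Every likelihood in the class is at most a constant times the $N(0,e^{C/N}\Sigma^*)$ density. By (18), the affinity of that density with the true one is at most $C\mathcal A(\xi^*)$. Hence the expectation in the theorem is at most

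$$C\sum_{j\ge1}\{N(j+N^{1/b})^2\}^{d+3}\exp(-N^c/2-j/8).$$

Decreasing $c$ gives the stated bound. The remaining assertions follow from Markov's inequality, the Borel–Cantelli lemma and the continuity of $L_N$. This proves Theorem 2. □

For the grid, with $\tilde\alpha=3/2$ and $\tilde\tau=0$, Theorem 2 gives strong consistency in the setting of [9]. It needs neither the sieve nor the parameter bounds, and it covers $d=2$. The condition $d\ge2$ is necessary, since $\theta_1$ cannot be estimated consistently when $d=1$ (see [24]).

**6. Maximum likelihood estimation under random sampling.** Let $\hat\xi$ maximize $L_N$ over $\Xi$ if $\tau>0$, and over $\Xi\cap\{\tilde\tau=0\}$ if $\tau=0$. Let $\hat\vartheta$ be its coordinates (15).

THEOREM 3. *Let $d\ge2$ and $\alpha_0<\alpha<\alpha_1$. Let the sites be independent, uniform on $[0,1]^d$, and independent of the field and the errors. Then*

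$$\mathcal D^{1/2}\hat\vartheta\to N(0,\mathcal J^{-1})\quad\text{in distribution as }N\to\infty.$$

*The model is locally asymptotically normal with this normalization and information, and $\hat\xi$ is asymptotically efficient. If $\alpha$ or $\tau$ is held at its true value, the same holds with the corresponding coordinate deleted.*

PROOF. Condition on the sites. We may assume (D) and (16), and we recall that $\operatorname{tr}P_N=O_P(D)$. Put $W_\vartheta=\Sigma^{-1/2}\tilde\Sigma\Sigma^{-1/2}$ and $Z=\Sigma^{-1/2}Y$. Up to an additive constant, the log-likelihood is

$$l(\vartheta)=-\tfrac12\log\det W_\vartheta-\tfrac12Z'W_\vartheta^{-1}Z.$$

Consider the cube $\mathcal C=\{\max_j|\vartheta_j|\le1/\log N\}$. On $\{F\ge N^{-k}\}$, the ratio of the two spectral densities lies between positive constants, and its $\vartheta$-derivatives of order $j$ are $O(\log^jN)$. By (16), for large $k$ the other frequencies contribute at most $1/N$ in norm to $W_\vartheta$ and to its derivatives up to order $d+6$.

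Hence $W_\vartheta$ and its inverse are bounded on $\mathcal C$, and these derivatives have norm at most $N^{o(1)}$. Their trace norm is at most $N^{o(1)}(1+\operatorname{tr}P_N)$, unless they are taken in $\vartheta_{d+2}$ alone.

Each derivative of $l$ is therefore a constant plus $Z'BZ$, where $B$ obeys the same two bounds and the constant obeys the trace bound. Sobolev's inequality on $\mathcal C$ bounds the supremum of a function by $N^{o(1)}$ times the sum of the $L^1$ norms of its derivatives up to order $d+3$. Apply this to the third derivatives of $l$, and apply Chebyshev's inequality to the second derivatives at $0$. For each $c>0$ we obtain

$$\sup_{|\vartheta|\le N^{-c}}|\partial_i\partial_jl(\vartheta)+(\mathcal I_N)_{ij}|=N^{o(1)}O_P(D^{1/2}+DN^{-c})=o_P(D_1),$$

except when $i=j=d+2$. In that case the same argument, with $N$ in place of $D$, gives $o_P(N)$. Thus

$$\sup_{|\vartheta|\le N^{-c}}\|\mathcal D^{-1/2}\{\nabla^2l(\vartheta)+\mathcal I_N\}\mathcal D^{-1/2}\|=o_P(1).\tag{21}$$

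The vector $\mathcal D^{-1/2}\nabla l(0)$ has conditional covariance tending to $\mathcal J$, by Theorem 1. Each fixed linear combination of its entries is a centered quadratic form in $Z$ whose matrix has norm at most $N^{o(1)}D_1^{-1/2}\to0$. After diagonalization, Lyapunov's theorem gives $\mathcal D^{-1/2}\nabla l(0)\to N(0,\mathcal J)$. Together with (21), this is local asymptotic normality.

By Theorem 2, $|\hat\vartheta|\le N^{-c}$ eventually for some $c>0$, and then $\nabla l(\hat\vartheta)=0$. Taylor's formula and (21) yield

$$\mathcal D^{1/2}\hat\vartheta=\mathcal J^{-1}\mathcal D^{-1/2}\nabla l(0)+o_P(1).$$

This gives the limit law. It also shows that $\hat\xi$ is regular and attains the bound in Hájek's convolution theorem (see [5], Chapter II). This proves Theorem 3. □

The rates do not depend on the sampling density being uniform.

COROLLARY 1. *In Theorem 3, let the sites instead have any density bounded away from $0$ and $\infty$. Then $c\mathcal D\le\mathcal I_N\le C\mathcal D$ with probability tending to one, and $\mathcal I_N^{1/2}\hat\vartheta\to N(0,I)$ in distribution.*

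PROOF. By rejection sampling, with probability tending to one the design contains a uniform sample of size $\lfloor cN\rfloor$ and is contained in one of size $\lceil CN\rceil$. Both $\mathcal I_N$ and $P_N$ increase when sites are added. Changing $N$ by a fixed factor changes $\log z$ in (15) by $O(1)$. So Theorem 1 gives the bounds on $\mathcal I_N$, and $\operatorname{tr}P_N=O_P(D)$ still holds. The proof of Theorem 3 now applies with the score normalized by $\mathcal I_N^{-1/2}$. □

## APPENDIX A

The notation is that of Section 2. Counting asymptotics for tensor products are well known (see, e.g., [6]), and the first lemma records the form we need.

LEMMA A.1. *Select $k\ge1$ of the coordinates. Let $\nu$ be either the counting measure of the eigenvalues of $\bigotimes K_t$, or the image of $(2\pi)^{-k}d\omega$ under $\prod F_t$, with products over the selected coordinates. Let $h$ be continuous on $(0,\infty)$, with $|h(u)|\le C\min(u^{\beta+\delta},u^{\beta-\delta})$ for some $\delta>0$. Then*

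$$\frac1{\ell_k(z)}\int h(z\mu)\,d\nu(\mu)\to\beta\int_0^\infty h(u)u^{-\beta-1}du\qquad\text{as }z\to\infty,$$

*and $\int|h(z\mu)|\,d\nu(\mu)\le Cz^\beta\log^{k-1}(2+z)$ for all $z>0$.*

PROOF. Put $n_k(R)=\nu(R^{-s},\infty)$, which vanishes for small $R$. We have $n_1(R)\sim R/\pi$. This is elementary for the second measure. For the first, it is Widom's theorem [21] that the $j$th eigenvalue of $K_t$ is asymptotic to $(\pi j)^{-s}$.

In the formula $n_k(R)=\int n_{k-1}(R/r)\,dn_1(r)$, the ranges $r\le M$ and $r\ge R/M$ contribute $O(R\log^{k-2}R)$ for fixed $M$. On the remaining range, insert the asymptotics of $n_{k-1}$ and integrate by parts. Letting $M\to\infty$ gives, by induction, $n_k(z^\beta)\sim\ell_k(z)$.

Hence $\nu(u/z,\infty)/\ell_k(z)\to u^{-\beta}$ for each $u>0$, and for all $u,z>0$,

$$\nu(u/z,\infty)\le Cz^\beta\log^{k-1}(2+z)\,u^{-\beta}\log^{k-1}(2+1/u).$$

The limit treats $h$ of compact support. The bound, summed over dyadic values of $u$, controls the tails and gives the last assertion. □

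The next estimate is the classical one behind the equivalence criterion of Skorokhod and Yadrenko [15].

LEMMA A.2. *For $d\ge1$, let $\Pi$ be the projection onto the closed span of $\{\psi_x:x\in[0,1]^d\}$. Then $\operatorname{tr}(\Pi A)\le C\int A\,d\omega$ for every even function $A\ge0$.*

PROOF. A finite complex combination of the $\psi_x$ has the form $g=F^{1/2}f$ with $f=f*\kappa$. Here $\kappa$ is a fixed Schwartz function whose Fourier transform equals $1$ on $[-1,1]^d$. Since $F(\omega)/F(\omega-y)\le C(1+|y|)^{ds}$, the Cauchy–Schwarz inequality gives $|g(\omega)|^2\le C\|g\|^2$. Therefore $\sum_j|g_j(\omega)|^2\le C$ for every orthonormal system of such functions. Integrate this against $A$. □

LEMMA A.3. *Let $k\ge1$ be fixed. If $\|g\|^2+z\|Tg\|_2^2\le1$, then $\|Tg\|_{2k}^{2k}\le Cz^{-k+\beta(k-1)}$.*

PROOF. The range of $K_t^{1/2}$ is the Sobolev space $H^{s/2}(0,1)$. Let $\lambda=\beta(1-1/k)$. By interpolation ([8], Chapter 1), $K_t^{\lambda/2}$ maps $L^2$ boundedly into $H^{1/2-1/(2k)}(0,1)$, which embeds in $L^{2k}$. Since $2k\ge2$, Minkowski's integral inequality shows that $K^{\lambda/2}:L^2\to L^{2k}$ is also bounded, where $K=\bigotimes_tK_t$. By Hölder's inequality in the eigenbasis of $K$,

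$$\|Tg\|_{2k}\le C\|K^{-\lambda/2}Tg\|_2\le C\|K^{-1/2}Tg\|_2^\lambda\|Tg\|_2^{1-\lambda}.$$

Now use $\|K^{-1/2}Tg\|_2\le\|g\|\le1$ and $\|Tg\|_2\le z^{-1/2}$. □

LEMMA A.4. *Let $d\ge2$ and $z\ge2$, and let $\varrho$ be the distance from $x$ to the boundary of $[0,1]^d$. Then*

$$0\le\frac{v_z(x)}{\bar v_z}-1\le C\min\Big\{1,\frac{\log(1/\varrho)}{\log z}\Big\},\qquad\langle\psi_x,A_t(1+zF)^{-1}\psi_x\rangle\le\frac{C\bar v_z}{\log z}.$$

PROOF. The lower bound follows from $\Lambda\le F$. For the upper bound, we first work in dimension one, with arbitrary $z>0$.

The vector $g=(I+z\Lambda)^{-1}\psi_x$ satisfies $\|g\|^2+z\|Tg\|_2^2=(Tg)(x)=v_z(x)$. The Gagliardo–Nirenberg inequality $\|f\|_\infty\le C\|f\|_2^{1-\beta}\|f\|_{H^{s/2}}^\beta$, together with $v_z\le v_0$, gives

$$v_z(x)\le C(1+z)^{\beta-1}.\tag{22}$$

Next, $v_z(x)$ is the minimum of $\|\psi_x-T^*f\|^2+\|f\|_2^2/z$ over $f\in L^2[0,1]$. Put $\hat f(\omega)=\int f(y)e^{i\omega(y-x)}dy$. Completing the square gives

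$$v_z(x)-\bar v_z=\min_f\frac1{2\pi}\int(F+1/z)\,|\hat f-p(zF)|^2\,d\omega.$$

Let $\kappa$ be a real even Schwartz function of integral $1$ whose Fourier transform is supported in $[-1,1]$, and put $\kappa_\varrho=\varrho\kappa(\varrho\,\cdot)$. Then $\hat f=p(zF)*\kappa_\varrho$ is an allowed choice. The function $\chi=1/(1+zF)$ satisfies

$$|\chi'(\omega)|\le\frac{C\chi(\omega)}{1+|\omega|},\qquad\chi(\omega+y)\le C\chi(\omega)(1+|y|)^s,$$

uniformly in $z$. Therefore

$$|\hat f-p(zF)|=|\chi*\kappa_\varrho-\chi|\le C\varrho^{-s-2}\chi/(1+|\omega|).$$

As $(F+1/z)\chi^2\le1/z$, we obtain $v_z(x)-\bar v_z\le CR/z$ with $R=\varrho^{-2s-4}$. With (22), this gives $v_z(x)-\bar v_z\le C\min\{R,(1+z)^\beta\}/(1+z)$. Since $F/(1+zF)\ge c/(1+z)$ for $|\omega|\le(1+z)^\beta$, it follows that

$$v_z(x)=\sum_j\frac{\lambda_j\varphi_j(x)^2}{1+z\lambda_j}\le\frac1{2\pi}\int\frac F{1+zF}\,(1+C1\{|\omega|\le R\})\,d\omega\qquad\text{for all }z>0.\tag{23}$$

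In dimension $d$, expand $v_z(x)$ in the product eigenfunctions. Apply (23) to one coordinate at a time, with $z$ multiplied by the product of the factors from the other coordinates. The result is

$$v_z(x)\le(2\pi)^{-d}\int\frac F{1+zF}\prod_t(1+C1\{|\omega_t|\le R\})\,d\omega.$$

By Lemma A.1 with $k=d-1$ and by (3), the probability density proportional to $F/(1+zF)$ has $\omega_t$-marginal at most $C/\{(1+|\omega_t|)\log z\}$. Both remaining inequalities follow. This proves Lemma A.4. □

LEMMA A.5. *Let $d\ge1$. Suppose that, in each coordinate, any two of a set of distinct points either agree or differ by at least $\delta$. Then their correlation matrix under* (1) *is at least $c\prod_t\min(1,\theta_t\delta)^{2\alpha}I$, where $c$ depends only on $d$, $\alpha_0$ and $\alpha_1$.*

PROOF. The matrix is a principal submatrix of a Kronecker product, so it suffices to take $d=1$. Let $R=\max(\theta,4/\delta)$. The spectral density of the correlation function is at least $c\theta^{2\alpha}R^{-s}e^{-\omega^2/R^2}$. Hence the correlation matrix at the points $y_i$ dominates $c(\theta/R)^{2\alpha}$ times the matrix with entries $\exp\{-R^2(y_i-y_j)^2/4\}$. The off-diagonal row sums of the latter are at most $2\sum_{k\ge1}e^{-4k^2}<1/2$. This proves Lemma A.5. □
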